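# A necessary and sufficient condition for the Riesz basis property of anharmonic oscillators with complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin and Siegl asked for which complex perturbations of a single-well Schrödinger operator the eigensystem contains a Riesz basis. We give a necessary and sufficient condition: the imaginary part of the potential, minus its mean, must have uniformly bounded integrals along the classical trajectories. The criterion covers all Lipschitz perturbations of lower order, together with a class of rough and measure potentials. We also construct a smooth potential with $|V|<1$ everywhere for which the eigenfunctions of $-d^2/dx^2+x^2+V$ do not form a basis. The constant $1$ is optimal.

## 1. Introduction

### 1.1. Previous results

Let $Q$ be a real single-well potential growing like $|x|^\beta$. Apart from the source paper [MS1], the following account is from memory.

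* **Sufficient conditions.** Adduci–Mityagin [AM], Shkalikov [Sh] and Mityagin–Siegl [MS1, MS2] obtain a Riesz basis without parentheses when the perturbation is locally small compared with the spectral gaps. In terms of pointwise growth, [MS1] reaches $|x|^{\beta/2-1-\varepsilon}$. The paper [MS2] replaces the power gain by a slower one.
* **Obstructions.** Following Davies, failure of the basis property has been shown for special families [MSV], and pseudomodes have been constructed for regular potentials with large imaginary part [KS]. By [MS3], the spectral projections for $x^{2a}+ix^b$ are unbounded when $a-1<b<2a$.
* **Bounded perturbations of the harmonic oscillator.** There is a Riesz basis when the perturbation has norm less than $1$. There are counterexamples among abstract block operators [AM, §6]. I recall it as an open problem whether a bounded *potential* can destroy the basis property.

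I know of no earlier necessary and sufficient condition on the potential for a general class of these operators.

### 1.2. New results

Let $\beta>1$ and $\langle x\rangle=(1+x^2)^{1/2}$. We study the form sum
$$T=-\frac{d^2}{dx^2}+Q+V+\nu\quad\text{in }L^2(\mathbb R)$$
under the following assumptions.

**(Q)** $Q\in C^2(\mathbb R)$ is real, and $xQ'(x)\asymp|x|^\beta$, $|Q''(x)|\lesssim|x|^{\beta-2}$ for large $|x|$.

**(V)** $V$ is complex and locally Lipschitz, and $|V'(x)|\lesssim\langle x\rangle^{\beta-1-\delta}$ for some $\delta>0$.

**(N)** $\nu$ is a locally finite complex measure, and
$$\sup_{|x_0|\le R}\int_{[-R,R]}\frac{d|\nu|(x)}{R^{(\beta-1)/3}+(R^{\beta-1}|x-x_0|)^{1/2}}\longrightarrow0\qquad(R\to\infty).$$

Assumption (Q) includes the wells of [MS1]. Assumption (N) includes finite measures and locally integrable functions that are $o(|x|^{\beta/2-1})$. By Hölder's inequality, it also includes all the weighted $L^p$ potentials of [MS1]. The term $V$ can be much larger than the spectral gaps.

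We say that $T$ has the **Riesz property** if $L^2$ has a Riesz basis of root vectors of $T$, all but finitely many of which are eigenvectors. This is the conclusion obtained in [MS1].

Put $U=Q+\operatorname{Re}V$ and $W=\operatorname{Im}V$. For large $E$, the *well* $\{U<E\}$ is an interval $(x_-,x_+)$. Define the classical momentum, time and crossing time by
$$p=\sqrt{E-U},\qquad t(x)=\int_{x_-}^x\frac{dx'}{2p(x')},\qquad \tau=\tau(E)=t(x_+).$$
Let $x(t)$ be the inverse of $t(x)$, and set
$$c(E)=\frac1\tau\int_0^\tau W(x(t))\,dt,\qquad \Phi_E(t)=\int_0^t\big(W(x(s))-c(E)\big)\,ds .$$

**Theorem 1.** *Assume (Q), (V), (N). Then $T$ has the Riesz property if and only if*
$$\limsup_{E\to\infty}\ \max_{0\le t\le\tau(E)}|\Phi_E(t)|<\infty.\tag{C}$$
*In that case all but finitely many eigenvalues $\lambda$ are simple. As $E=\operatorname{Re}\lambda\to\infty$, they and their spectral projections satisfy*
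$$\operatorname{Im}\lambda=c(E)+o(1/\tau),\qquad \|P_\lambda\|=\frac1\tau\int_0^\tau\cosh2\Phi_E(t)\,dt+o(1).$$

For $\beta\ne2$ the criterion reduces to two Abel integrals.

**Corollary 2.** *Let $\beta\neq2$. Then $T$ has the Riesz property if and only if, for some real $c_0$ and both signs,*
$$\int_0^{x_\pm(E)}\frac{W(x)-c_0}{\sqrt{E-U(x)}}\,dx=O(1)\qquad(E\to\infty).$$
*For $\beta>2$ one can take $c_0=0$.*

**Corollary 3.** *Let $g\ne0$ be real.*

1. *Under (Q), (V), (N), the bound $|W|\le C\langle x\rangle^{\beta/2-1}$ implies the Riesz property, however large $C$ is.*
2. *Let $q$ be a complex polynomial of degree $2a\ge2$ with positive leading coefficient. Then $-d^2/dx^2+q$ has the Riesz property if and only if $\deg\operatorname{Im}q\le a-1$.*
3. *For $0\le s<1$, the potential $x^2+ig\langle x\rangle^s\sin x$ gives the Riesz property if and only if $s\le1/2$.*
4. *The potential $x^2+ig\log\langle x\rangle$ gives the Riesz property, while $x^2+ig\operatorname{sgn}(x)\log\langle x\rangle$ does not.*

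By item 4, no condition on $|V|$ alone can characterize the Riesz property. For $x^4+igx$, Theorem 1 and scaling give $\lim\|P_\lambda\|>1$, whereas the hypotheses of [MS1] force $\|P_\lambda\|\to1$.

**Theorem 4.** *There is $V\in C^\infty(\mathbb R)$, with $|V(x)|<1$ and $|V'(x)|\lesssim\langle x\rangle\log^2(2+|x|)$ for all $x$, such that all eigenvalues of $-d^2/dx^2+x^2+V$ are simple and $\sup\|P_\lambda\|=\infty$. Its eigenfunctions are therefore not a Schauder basis in any order.*

This also shows that our hypotheses are sharp at $\beta=2$. Corollary 3(1) fails if the exponent in (V) is allowed to exceed $\beta-1$. Theorem 1 fails if the quantity in (N) is only assumed bounded.

We do not treat distributional potentials other than measures, or bases containing infinitely many generalized eigenvectors. We also do not estimate the growth of $\|P_\lambda\|$ when (C) fails.

**Sources of ideas.** Testing an inequality on wave packets that follow classical rays goes back to Ralston, and (C) resembles Mizohata's well-posedness condition for Schrödinger equations. Lemma 6 is a Liouville–Green transformation. The use of Hilbert's inequality, and the two-level mechanism behind Theorem 4, follow [AM].

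## 2. Preliminaries

Write $q=U+iW$. Decreasing $\delta$, assume $\delta<\min(1,\beta-1)$.

### 2.1. The operator

For intervals $I$ of length $1$ and all $\omega\ge1$,
$$\sup_I|u|^2\lesssim\omega^{-1}\int_I(|u'|^2+\omega^2|u|^2).\tag{1}$$
If $I$ is at distance $R\ge1$ from the origin, (N) gives $|\nu|(I)\lesssim R^{(\beta-1)/2}$. Use (1) with $\omega=R^{\beta/2}$ on distant intervals, and with $\omega$ large on the others. This shows that $\nu$ has form bound zero relative to $-d^2/dx^2+Q$. The same holds for $V=O(\langle x\rangle^{\beta-\delta})$.

Hence $T$ is m-sectorial. Its resolvent lies in a Schatten class and decays along every ray except $\mathbb R_+$. These properties imply that the root vectors are complete [DS, Cor. XI.9.31], exactly as in [MS1, §2].

Put $[f,g]=\int fg$. Since $[Tf,g]=[f,Tg]$, eigenfunctions with different eigenvalues are orthogonal for this bilinear form.

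An eigenvalue is algebraically simple if all its eigenfunctions satisfy $[y,y]\neq0$. Indeed, either a two-dimensional eigenspace or a Jordan chain would produce an eigenfunction with $[y,y]=0$. For a simple eigenvalue, $\bar y$ is the corresponding eigenfunction of $T^*$, so
$$\|P_\lambda\|=\|y\|^2/|[y,y]|.\tag{2}$$

A sequence $(y_n)$ is *Bessel* if $\|\sum\alpha_ny_n\|^2\lesssim\sum|\alpha_n|^2$.

**Lemma 5.** *Suppose that, apart from finitely many, the eigenvalues are simple and their normalized eigenfunctions form a Bessel sequence with $\inf|[y_n,y_n]|>0$. Then $T$ has the Riesz property.*

*Proof.* The biorthogonal sequence $\overline{y_n/[y_n,y_n]}$ is also Bessel, so $\|\sum\alpha_ny_n\|^2\asymp\sum|\alpha_n|^2$. Add bases of the omitted root spaces and use completeness. ∎

We also use the Montgomery–Vaughan inequality [MV]. If $E_n$ are distinct reals and $\Delta_n=\inf_{l\ne n}|E_n-E_l|$, then
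$$\Big|\sum_{n\ne l}\frac{u_n\bar u_l}{E_n-E_l}\Big|\le\frac{3\pi}2\sum_n\frac{|u_n|^2}{\Delta_n}.\tag{3}$$
Expanding the square and applying (3) gives
$$\int_0^\tau\Big|\sum\alpha_ne^{iE_nt}\Big|^2dt\lesssim\tau\sum|\alpha_n|^2\quad\text{if all }\Delta_n\ge1/\tau.\tag{4}$$

### 2.2. Airy units

For large $E$ put
$$R=E^{1/\beta},\qquad F=R^{\beta-1},\qquad\eta=R^{-\delta}.$$
By (Q) and (V), $|x_\pm|\asymp R$ and $E-U\asymp F\operatorname{dist}(x,\{x_\pm\})$ in the well. Thus $\tau(E)\asymp R/\sqrt E$.

To pass to *Airy units*, multiply lengths by $F^{1/3}$, energies by $F^{-2/3}$, times by $F^{2/3}$ and masses of $\nu$ by $F^{-1/3}$. This replaces $T$ by a positive multiple of a unitarily equivalent operator. The values of $\Phi=\Phi_E$ do not change. We keep the same letters for the rescaled quantities.

Let $r(x)$ be the distance to the well, set $p=0$ outside the well, and put $\rho(t)=\min(t,\tau-t)$. Dots denote time derivatives. In Airy units,
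$$\tau\asymp R^{(\beta+2)/6},\quad E\asymp\tau^2,\quad p\asymp\rho\ \text{ in the well},\quad U-E\gtrsim r\ \text{ outside it},\tag{5}$$
$$|Q'|\lesssim(1+r)^{\beta-1},\quad |V'|\lesssim\eta(1+r)^{\beta-1},\quad\int_{x_-}^{x_+}|Q''|\lesssim1,\quad|\ddot\Phi|\lesssim\eta\rho.\tag{6}$$
In particular $\eta^{-1/3}=o(\tau)$, and $\tau$ is bounded by a fixed power of $1/\eta$.

Fix $r_0\ge2$ so that $U-E\ge5$ for $r\ge r_0-1$. There is $\kappa=\kappa(E)\to0$ such that
$$\int_{r\le r_0}\frac{d|\nu|}{1+p}\lesssim\kappa,\qquad \int_{r>0}|u|^2d|\nu|\lesssim\kappa\int_{r>0}\big(|u'|^2+(1+U-E)|u|^2\big).\tag{7}$$
The first bound is (N) with $x_0=x_\pm$. For the second, take a unit interval $I$ outside the well, at original distance $R'\gtrsim R$ from the origin. Then (N) gives
$$|\nu|(I)\lesssim\kappa(R'/R)^{(\beta-1)/2}\lesssim\kappa\min_I(1+U-E)^{1/2},$$
and we apply (1).

Throughout, $o(1)$ refers to $E\to\infty$. A solution of the eigenvalue equation is a locally Lipschitz function satisfying $dy'=(q-\lambda)y\,dx+y\,d\nu$. We take $y'$ right-continuous. At atoms, the differential inequalities below hold with either one-sided value on the right. So Gronwall's inequality for measures applies in both directions.

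### 2.3. Travelling waves

**Lemma 6** (Airy units). *Let $J\subset\{\rho\ge D\}$ be an interval, where $D\ge1$. Suppose that $f=\lambda-E-iW$ satisfies $|f|\le m\le p^2/2$ on $J$, and let $S'=p+f/(2p)$. Every solution on $J$ has amplitudes $(a,b)$, obtained from $(y,y')$ by an invertible linear map at each point, such that*
$$p^{1/2}y=a+b,\qquad p^{-1/2}y'=i(a-b)+O\big((mp^{-2}+p^{-3})(|a|+|b|)\big),\tag{8}$$
$$|da-iS'a\,dx|+|db+iS'b\,dx|\lesssim(|a|+|b|)\,d\mu.\tag{9}$$
*Here $d\mu=\big(\eta p^{-2}+(m^2+|Q''|)p^{-3}+p^{-5}\big)dx+p^{-1}d|\nu|$, and*
$$\mu(J)\lesssim\eta\log R+m^2/D+D^{-3}+\kappa.\tag{10}$$

*Proof.* Put
$$k=p(1+f/p^2)^{1/2},\quad h=\frac{Q'}{4k^2},\quad Y=k^{1/2}y,\quad Z=\frac{y'-hy}{ik^{1/2}}.$$
Since $k^2=\lambda-q$, differentiation gives, with $g=-V'/(4k^2)$,
$$dY=(ikZ+gY)\,dx,\qquad dZ=(ikY-gZ)\,dx+\frac{Y}{ik}\big(d\nu-(h'+h^2)dx\big).$$
Define $a,b=\frac12(p/k)^{1/2}(Y\pm Z)$. This gives (8).

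For (9), use $k-S'=O(m^2p^{-3})$ and $|h'|+|h|^2\lesssim|Q''|p^{-2}+p^{-4}$. Also, the logarithmic derivative of $p/k$ is $O(\eta p^{-2}+mp^{-4})$, and $mp^{-4}\le m^2p^{-3}+p^{-5}$.

Finally, (10) follows from $dx=2p\,dt$ and (5)–(7). ∎

## 3. Necessity of (C)

Assume that $T$ has the Riesz property. Let $\Pi$ be the finite-rank spectral projection for the eigenvalues whose generalized eigenvectors occur in the basis. We first prove a maximum principle that needs no information about the location of the spectrum.

**Lemma 7.** *There is a constant $C_T$ with the following property. Let $\lambda\in\mathbb C$, and let $u:[s_0,s_1]\to L^2$ be Lipschitz with values in $\operatorname{Dom}T$. Put $\mathcal R=\pm i\dot u-(T-\lambda)u$. Then, for all $s\in[s_0,s_1]$,*
$$\|(1-\Pi)u(s)\|\le C_T\Big(\|u(s_0)\|+\|u(s_1)\|+\int_{s_0}^{s_1}\|\mathcal R\|\Big).$$
*The same constant works in Airy units for every $E$.*

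*Proof.* By time reversal it suffices to take the plus sign. The coordinates of $(1-\Pi)u$ in the basis satisfy $i\dot u_n=(\lambda_n-\lambda)u_n+\mathcal R_n$. If $\operatorname{Im}(\lambda_n-\lambda)\le0$, integrate forward from $s_0$. Otherwise integrate backward from $s_1$. In both cases
$$|u_n(s)|\le|u_n(s_0)|+|u_n(s_1)|+\int|\mathcal R_n|.$$
Take $\ell^2$ norms. Only the Riesz constants enter, and rescaling preserves them. ∎

The rest of this section is in Airy units.

**Lemma 8.** *There is $K$ such that the following holds for large $E$. If $D\ge\eta^{-1/3}$ and $D\le\rho\le2\eta^{-1/2}D$ on a time interval, then $\Phi$ differs from its chord on that interval by at most $K$.*

*Proof.* Fix $K\ge1$ and suppose the assertion fails for arbitrarily large $E$. We show that $e^K\le CC_T$ with an absolute constant $C$.

*Step 1: choice of interval.* By continuity, there is a subinterval $J=[s_0,s_1]$ on which the difference $\Psi$ between $\Phi$ and its chord over $J$ satisfies $\max_J|\Psi|=K$. We have $\Psi(s_0)=\Psi(s_1)=0$ and $\dot\Psi=W-c'$ for a real constant $c'$.

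By (6), $|\ddot\Psi|\le\Lambda:=C\eta^{1/2}D$ wherever $\rho\le3\eta^{-1/2}D$. Put
$$\ell=(K\Lambda)^{-1/2},\qquad m=4/\ell,\qquad J^+=[s_0-\ell,s_1+\ell].$$
Then $\ell/D\to0$ and $m^2/D\to0$.

Since $K\le\Lambda|J|^2/8$, each point of $J$ lies in a subinterval of $J$ of length $\sqrt{K/\Lambda}$. The mean value theorem on that subinterval gives $|\dot\Psi|\le3/\ell$. Consequently $|\dot\Psi|\le m$ and $|\Psi|\le K+4$ on $J^+$.

Apply Lemma 6 on $J^+$ with $\lambda=E+ic'$. We may take $iS=i\int p\,dx+\Psi$. By (10), $\mu(J^+)\to0$.

*Step 2: a wave packet.* Suppose first that $\Psi(s_*)=K$ for some $s_*\in J$. Let $\mathcal C(t)$ be the fundamental matrix for the vector $(e^{-iS}a,e^{iS}b)$, with $\mathcal C(s_0)=I$. By (9), $\mathcal C=I+o(1)$ and $|d\mathcal C|\lesssim_Kd\mu$.

For $s\in J$, let $y_s$ be the solution whose vector is $\mathcal C(t)v(s)$, where
$$v(s)=\frac1{2\ell}\int_{s-\ell}^{s+\ell}\mathcal C(t)^{-1}e_1\,dt,\qquad e_1=(1,0).$$
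Write $\mu_s=\mu(\{|t-s|\le\ell\})$. Then $\int_J\mu_s\,ds\le2\ell\mu(J^+)$, and
$$|\mathcal C(t)v(s)-e_1|+\ell|\dot v(s)|\lesssim_K\mu_s\qquad(|t-s|\le\ell).\tag{11}$$

Fix a real nonzero $\chi\in C_c^\infty(-1,1)$, and set
$$\chi_s(x)=\ell^{-1/2}\chi\Big(\frac{t(x)-s}\ell\Big),\qquad u(s)=\chi_sy_s\in\operatorname{Dom}T.$$
On the support of $\chi_s$ we have $p^{1/2}y_s=e^{iS}+o(1)$ and $|\Psi-\Psi(s)|\le4$. Since $dx=2p\,dt$, for large $E$,
$$\|u(s)\|\asymp e^{\Psi(s)},\quad\text{with constants independent of }K.\tag{12}$$

*Step 3: the error.* Since $\partial_s\chi_s=-2p\chi_s'$,
$$\mathcal R:=i\dot u-(T-\lambda)u=2\chi_s'(y_s'-ipy_s)+\chi_s''y_s+i\chi_s\partial_sy_s.$$
Here $|\chi_s'|\lesssim\ell^{-3/2}p^{-1}$ and $|\chi_s''|\lesssim\ell^{-1/2}(m^2p^{-2}+mp^{-3})$. Thus (8) and (11) give
$$\|\mathcal R(s)\|\lesssim_K\ell^{-1}\mu_s+m^2\rho(s)^{-2}+m\rho(s)^{-3}.$$
Therefore
$$\int_J\|\mathcal R\|\lesssim_K\mu(J^+)+m^2/D+m/D^2\longrightarrow0.$$

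The same bounds give $\|(T-\lambda)u(s)\|\lesssim_Km=o(E)$. On $\operatorname{Ran}\Pi$, the inverse of $T-\lambda$ has norm $O(1/E)$. Hence $\|\Pi u(s)\|\to0$. Now Lemma 7 and (12) give $e^K\le CC_T$.

If instead $\Psi(s_*)=-K$, replace $e_1$ by $(0,1)$ and use the minus sign in Lemma 7. The error then contains $y_s'+ipy_s$ and obeys the same bounds, while $\|u(s)\|\asymp e^{-\Psi(s)}$. The conclusion is the same. ∎

**Proof of (C).** Put $D_j=\eta^{-1/3-j/2}$, and let $n\ge0$ be the first index with $D_{n+1}\ge\tau/4$. This $n$ is bounded independently of $E$. By Lemma 8, $\Phi$ is within $K$ of an affine function $l$ on $[D_n,\tau-D_n]$.

Lemma 8 also makes $\Phi$ affine up to $O(1)$ on each interval $[D_j,2D_{j+1}]$, $0\le j<n$. The same is true on $[0,2D_0]$, by (6) and $\eta D_0^3=1$.

Go through these intervals from right to left. At least half of each one is covered by the preceding intervals. Hence its affine function differs from $l$ by $O(1)$ on the whole of it.

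Treating the other end in the same way gives $\Phi=l+O(1)$ on $[0,\tau]$. Since $\Phi(0)=\Phi(\tau)=0$, we get $\Phi=O(1)$. ∎

## 4. Sufficiency of (C)

Assume (C) throughout this section.

### 4.1. The size of $W$

In the original units put $M(E)=F^{2/3}\eta^{1/3}$. This is a positive power of $E$, and $1/\tau(E)\lesssim M(E)\le E^{2/3}$.

The function $p$ has supremum and total variation $O(\sqrt E)$. Integrating $(W-c(E))dx=2p\,d\Phi$ by parts gives
$$\Big|\int_I(W-c(E))\,dx\Big|\lesssim\sqrt E\quad\text{for every subinterval $I$ of the well}.\tag{13}$$
Comparing two energies on the smaller well, we obtain
$$|c(E')-c(E)|\lesssim\sqrt E/R\asymp1/\tau(E)\qquad(E\le E'\le2E).\tag{14}$$

In Airy units, (C), (6) and the mean value theorem on $[0,\eta^{-1/3}]$ give $|\dot\Phi(0)|\lesssim\eta^{1/3}$. The same holds at $\tau$. In the original units this says $|W(x_\pm)-c(E)|\lesssim M(E)$.

Outside a fixed compact set, each point of the well is a turning point for a lower energy. Summing (14) over dyadic energies therefore gives
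$$|W-c(E)|\lesssim M(E)\quad\text{throughout the well}.\tag{15}$$
With (6), it follows that in Airy units
$$|W-c|\lesssim\eta^{1/3}(1+r)^\beta\quad\text{on }\mathbb R.\tag{16}$$

### 4.2. A priori estimates

Sections 4.2 and 4.3 are in Airy units. An eigenvalue $\lambda=E+ic+z$ lies in the *window of $E$* if $|\operatorname{Re}z|\le\eta^{1/4}$. Let $y$ be an eigenfunction for such an eigenvalue.

**Decay.** On each side of the well separately,
$$\int_{r\ge r_0}e^{2r}|y|^2\lesssim\int_{r_0-1\le r\le r_0}|y|^2,\qquad\int_{r\ge r_0}|y|^2d|\nu|\lesssim\kappa\int_{r_0-1\le r\le r_0}|y|^2.\tag{17}$$
To see this, take $g=\chi e^{\min(r,n)}$, where $\chi$ rises from $0$ to $1$ across $r_0-1\le r\le r_0$ on the chosen side. Agmon's identity reads
$$\int\big(|(gy)'|^2+(U-\operatorname{Re}\lambda)|gy|^2\big)+\operatorname{Re}\int|gy|^2d\nu=\int g'^2|y|^2 .$$
Absorb the measure term by (7). Absorb the part $r\ge r_0$ of the right side using $U-E\ge5$. Letting $n\to\infty$ and using (7) again gives (17).

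**A pointwise bound.** On $\{r\le r_0\}$ put
$$m_1=1+|z|,\qquad\omega^2=m_1+p^2,\qquad \mathcal H=\omega^2|y|^2+|y'|^2.$$
There $|\omega^2+q-\lambda|\lesssim m_1$ and $|(\omega^2)'|\lesssim1$. Hence
$$|d\mathcal H|\lesssim \mathcal H\,\omega^{-1}(m_1dx+d|\nu|).\tag{18}$$
Fix $x$, and take an interval in $\{r\le r_0\}$ of length $\omega(x)/m_1$ containing $x$. On it $\omega\asymp\omega(x)$, and (18) and (7) give $\mathcal H\asymp \mathcal H(x)$.

Cut this interval into $\asymp\omega^2/m_1$ pieces $I$ of length $\asymp1/\omega$. On each piece, the equation bounds the variation of $y'$ by $C\omega\sup_I|y|$. So $\sup_I|y'|\lesssim\omega\sup_I|y|$, and therefore
$$\int_I|y|^2\gtrsim\omega^{-1}\sup_I|y|^2\gtrsim\omega^{-3}\mathcal H(x).$$
Summing over the pieces gives
$$|y(x)|^2\lesssim\frac{1+|z|}{1+p(x)}\|y\|^2.\tag{19}$$

**The imaginary part.** We have
$$\operatorname{Im}z\,\|y\|^2=\int(W-c)|y|^2+\operatorname{Im}\int|y|^2d\nu.$$
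By (7), (16), (17) and (19), $|\operatorname{Im}z|\lesssim\eta^{1/3}+\kappa(1+|z|)$. Since $\kappa\to0$,
$$|\operatorname{Im}z|\lesssim\eta^{1/3}+\kappa.\tag{20}$$

### 4.3. Eigenfunctions in one window

**Proposition 9.** *For large $E$, the following hold uniformly in the window of $E$.*

1. *$\tau\operatorname{Im}z=o(1)$, and every normalized eigenfunction satisfies*
$$|[y,y]|^{-1}=\frac1\tau\int_0^\tau\cosh2\Phi\,dt+o(1),\qquad\tau\int|y|^2d|\nu|=o(1).$$
*In particular, the eigenvalues are simple.*
2. *The real parts of distinct eigenvalues differ by at least $1/\tau$.*
3. *The normalized eigenfunctions have a Bessel bound independent of $E$.*

*Proof.* By (16) and (20), Lemma 6 applies on $\{\rho\ge1\}$ with
$$m=C(\eta^{1/4}+\kappa),\qquad iS=i\theta+izt+\Phi,\qquad\theta=\int_{x_-}^xp.$$
Put $D=m^{-1/2}$. Then $D\to\infty$, $mD\to0$, $D=o(\tau)$ and $\mu(\{\rho\ge D\})\to0$. The measure $\mu$ is the same for all eigenvalues in the window.

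*Step 1: the ends.* Let $\mathcal E_-=(-\infty,x(D)]$ and $\mathcal E_+=(x(\tau-D),\infty)$. Let $N_\pm$ be the value of $|a|^2+|b|^2$ at the finite endpoint of $\mathcal E_\pm$.

Apply Gronwall's inequality to (9) for $1\le\rho\le D$, and to (18) on the bounded interval between $\rho=1$ and $r=r_0$. This gives $|y|^2\lesssim N_\pm/(1+p)$ on $\mathcal E_\pm\cap\{r\le r_0\}$. With (7) and (17),
$$\int_{\mathcal E_\pm}(1+r)^\beta|y|^2\lesssim DN_\pm,\qquad\int_{\mathcal E_\pm}|y|^2d|\nu|\lesssim\kappa N_\pm.\tag{21}$$

Integrate the identity
$$d\operatorname{Im}(y'\bar y)=(W-\operatorname{Im}\lambda)|y|^2dx+|y|^2d\operatorname{Im}\nu$$
over $\mathcal E_\pm$. There is no term at infinity, because $y'\bar y\in L^1$. By (21), the result is $O((mD+\kappa)N_\pm)$. So (8) gives
$$|a|^2-|b|^2=o(N_\pm)\quad\text{at }t=D\text{ and }t=\tau-D.\tag{22}$$
For Steps 2–4, normalize $N_-=2$. Then $|a(D)|$ and $|b(D)|$ tend to $1$.

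*Step 2: crossing the well.* Let $\sigma=|\operatorname{Im}z|$. By (C), $|e^{\pm i(S(t)-S(s))}|\lesssim e^{\sigma(t-s)}$ for $t\ge s$. Duhamel's formula and Gronwall's inequality applied to (9) give, on $[D,\tau-D]$,
$$a(t)=e^{i(S(t)-S(D))}a(D)+o(e^{\sigma(t-D)}),\qquad b(t)=e^{-i(S(t)-S(D))}b(D)+o(e^{\sigma(t-D)}).$$
Both $\Phi(D)$ and $\Phi(\tau-D)$ are $O(mD)=o(1)$. Put $\Theta=e^{\sigma(\tau-2D)}$. At $t=\tau-D$, one of $|a|,|b|$ equals $\Theta+o(\Theta)$ and the other equals $\Theta^{-1}+o(\Theta)$. Thus (22) forces $\Theta\to1$, that is, $\sigma\tau\to0$.

Consequently, on $[D,\tau-D]$,
$$a=Ae^{iS},\quad b=Be^{-iS},\quad|dA|+|dB|\lesssim d\mu,\quad A=A_0+o(1),\quad B=B_0+o(1),\tag{23}$$
where $A_0,B_0$ are constants of modulus $1+o(1)$.

*Step 3: norms.* If $g$ and $\dot g$ are $O(1)$, then $\int_D^{\tau-D}e^{\pm2i\theta}g\,dt=O(1/D)$. This follows by integration by parts, since $\dot\theta=2p^2$ and $\dot p=-U'=O(1)$. Hence (21) and (23) give
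$$\|y\|^2=4\int_0^\tau\cosh2\Phi\,dt+o(\tau).$$
If $\tilde y$ is another, or the same, eigenfunction in the window, they also give
$$[y,\tilde y]=2\int_0^\tau\big(A_0\tilde B_0e^{i(z-\tilde z)t}+\tilde A_0B_0e^{-i(z-\tilde z)t}\big)dt+o(\tau).\tag{24}$$
In particular $|[y,y]|=4\tau+o(\tau)$. Also $\int|y|^2d|\nu|\lesssim\kappa$ by (7), (21) and (23). This proves item 1.

*Step 4: separation.* Let $z\neq\tilde z$. At $x(D)$,
$$y'\tilde y-y\tilde y'=(\tilde z-z)\int_{\mathcal E_-}y\tilde y=O(mD).$$
By (8), the left side is $2i(A_0\tilde B_0-\tilde A_0B_0)+o(1)$. Since $[y,\tilde y]=0$, formula (24) now gives
$$\frac1\tau\int_0^\tau\cos((z-\tilde z)t)\,dt=o(1).$$
As $\tau\operatorname{Im}(z-\tilde z)\to0$, this is impossible if $\tau|\operatorname{Re}(z-\tilde z)|\le1$. This proves item 2.

*Step 5: the Bessel bound.* Now normalize $\|y_n\|=1$. The window contains $O(\eta^{1/4}\tau)$ eigenvalues. Each $y_n$ has squared norm $O(D/\tau)$ on $\mathcal E_-\cup\mathcal E_+$. These squared norms sum to $O(mD)$, so Cauchy–Schwarz handles the ends.

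On $[D,\tau-D]$, write $a_n=e^{i\theta+\Phi}e^{it\operatorname{Re}z_n}\hat A_n(t)$. Put $d\mu_1=d\mu+dt/\tau$. By (23),
$$\hat A_n(t)=\hat A_n(D)+\int_{(D,t]}g_n\,d\mu_1,\qquad|\hat A_n(D)|+|g_n|\lesssim\tau^{-1/2}.$$
Apply (4) to the coefficients $\alpha_n\hat A_n(D)$ and, for each $s$, to $\alpha_ng_n(s)$. Minkowski's inequality and (C) then give
$$\Big\|\sum\alpha_na_n\Big\|_{L^2(dt)}\lesssim\big(1+\mu_1([D,\tau-D])\big)\|\alpha\|_{\ell^2}\lesssim\|\alpha\|_{\ell^2}.$$
The same holds for $b_n$. By (8) and $dx=2p\,dt$, item 3 follows. ∎

### 4.4. Summing the windows

Return to the original units. The statements of Proposition 9 do not depend on the units. The window of $E$ now has half-width $L(E)=F^{2/3}\eta^{1/4}$. This increases with $E$, and $M/L\to0$.

By (2) and Lemma 5, it remains to show that the normalized eigenfunctions $y_n$, with eigenvalues $\lambda_n=E_n+ic_n$ and $E_n$ large, form a Bessel sequence. Equivalently, their Gram matrix $G_{ln}=\langle y_n,y_l\rangle$ must be bounded.

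Put $w_n=(W-c_n)y_n$. The eigenvalue equations give
$$(E_n-E_l)G_{ln}=i\langle w_n,y_l\rangle+i\langle y_n,w_l\rangle+2i\int y_n\bar y_l\,d\operatorname{Im}\nu .$$

**The measure term.** Let $Z_{ln}$ be the last term divided by $E_n-E_l$, with $Z_{nn}=0$. The matrix $Z$ is Hermitian. Apply (3) to $u_n=\alpha_ny_n(x)$ and integrate against $|\nu|$. By Proposition 9,
$$|\langle Z\alpha,\alpha\rangle|\lesssim\sum_n|\alpha_n|^2\,\tau(E_n)\int|y_n|^2d|\nu|\lesssim\|\alpha\|^2.$$
So $Z$ is bounded. The matrix $\Gamma=G-Z$ satisfies
$$(E_n-E_l)\Gamma_{ln}=i\langle w_n,y_l\rangle+i\langle y_n,w_l\rangle\qquad(l\ne n).\tag{25}$$

**Dyadic blocks.** On the finite index set $\{n:2^j\le E_n<2^{j+1}\}$ define
$$X_j\alpha=\sum\alpha_ny_n,\qquad Y_j\alpha=\sum\alpha_nw_n,\qquad\mathsf E_j=\operatorname{diag}(E_n).$$
Write $M_j=M(2^j)$ and $L_j=L(2^j)$, and let $\Gamma^{jk}$ denote the dyadic blocks of $\Gamma$. We claim that
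$$\|Y_j\|\lesssim M_j\|X_j\|.\tag{26}$$
On the well of energy $2^{j+2}$, (15) gives $|W-c(2^{j+2})|\lesssim M_j$. Proposition 9 and (14) give $|c_n-c(2^{j+2})|\lesssim M_j$. This proves the bound inside that well. Outside it, (16) and (17) make the norm of each $w_n$ smaller than any power of $2^{-j}$. The number of indices is at most a power of $2^j$, and $\|X_j\|\ge1$ for a nonempty block. This proves (26).

**One block.** Removing the diagonal of a matrix at most doubles its norm. Thus (25) and (26) give
$$\|\mathsf E_j\Gamma^{jj}-\Gamma^{jj}\mathsf E_j\|\lesssim M_j\|X_j\|^2.$$
Choose a Schwartz function $\psi$ with $\int\psi=1$ and $\operatorname{supp}\hat\psi\subset[-1,1]$, and put
$$\Gamma'=\int L_j\psi(L_js)\,e^{is\mathsf E_j}\Gamma^{jj}e^{-is\mathsf E_j}\,ds.$$
The commutator bound gives $\|\Gamma^{jj}-\Gamma'\|\lesssim(M_j/L_j)\|X_j\|^2$.

Partition the energies into intervals of length $L_j$. For this partition $\Gamma'$ is block tridiagonal. Its blocks are uniformly bounded, by Proposition 9(3) and the boundedness of $Z$. Hence
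$$\|X_j\|^2=\|X_j^*X_j\|\le C+C(M_j/L_j)\|X_j\|^2.$$
Since $M_j/L_j\to0$, we conclude that $\sup_j\|X_j\|<\infty$.

**Different blocks.** The blocks $\Gamma^{jk}$ with $|j-k|\le1$ are now uniformly bounded. For $k\le j-2$, (25) and (26) give
$$2^{j-1}\|\Gamma^{jk}\|\le\|\mathsf E_j\Gamma^{jk}-\Gamma^{jk}\mathsf E_k\|\lesssim M_j\le2^{2j/3}.$$
So the norms of these blocks and of their adjoints sum to at most $C\sum_jj2^{-j/3}<\infty$. Thus $\Gamma$ and $G$ are bounded. This completes the proof of Theorem 1. ∎

## 5. Proofs of the corollaries

Note that (C) holds whenever the integrals $\int_0^t(W(x(s))-c_E)\,ds$ are uniformly bounded for some constants $c_E$. Indeed, taking $t=\tau$ then bounds $\tau(c(E)-c_E)$.

**Proof of Corollary 2.** Assume (C), and recall that $1/\tau(E)\asymp E^{1/2-1/\beta}$. If $\beta>2$, summing (14) over lower dyadic energies gives $c(E)=O(1/\tau)$. If $\beta<2$, summing over higher ones gives $c(E)=c_0+O(1/\tau)$. In both cases (C) bounds the two integrals.

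Conversely, suppose that the two integrals are bounded. A fixed compact $x$-interval contributes $O(E^{-1/2})$ and can be ignored. On a right half-line, substitute $u=U(x)$ and put $g=(W-c_0)/U'$. Then
$$h(E)=\int_{u_0}^Eg(u)(E-u)^{-1/2}du$$
is bounded on $[u_0,\infty)$. For $u<v<E$ we have the classical identity
$$\int_u^v\frac{ds}{(E-s)\sqrt{(s-u)(v-s)}}=\frac\pi{\sqrt{(E-u)(E-v)}}.$$
Fubini's theorem gives
$$\int_{u_0}^v\frac{g(u)\,du}{\sqrt{E-u}}=\int_{u_0}^vh(s)\,\frac{\sqrt{E-v}}{\pi(E-s)\sqrt{v-s}}\,ds.$$
The kernel on the right is positive and has mass at most $1$. So all partial integrals are bounded by $\sup|h|$. The left half-line is treated in the same way, and (C) follows. ∎

**Proof of Corollary 3.**

1. The hypothesis gives $\int_0^\tau|W(x(t))|\,dt=O(1)$.

2. Sufficiency is item 1. For necessity, let $P(x)=\int_0^xW$. Under (C), estimate (13) gives $P(x)-2P(x/2)=O(|x|^a)$. If $\deg W\ge a$, this polynomial has degree $\deg W+1>a$, a contradiction.

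3. Here $c(E)=0$ and $x_\pm=\pm R$. Integrals of $\langle x\rangle^s\sin x/\sqrt{R^2-x^2}$ over subintervals of $[0,R]$ are $O(R^{s-1/2})$. To see this, use the second mean value theorem on $[0,R-1]$ and absolute values on $[R-1,R]$. When $\sin x\ge1/2$ on $[R-1,R]$, that interval contributes $\gtrsim R^{s-1/2}$. So (C) holds exactly when $s\le1/2$.

4. In the first case $\int_0^\tau|W-g\log R|\,dt=O(1)$. In the second, $c(E)=0$ and $|\Phi_E(\tau/2)|\asymp\log R$. ∎

## 6. Proof of Theorem 4

Let $H=-d^2/dx^2+x^2$, with real normalized eigenfunctions satisfying $H\psi_n=(2n+1)\psi_n$. Consecutive Hermite functions have no common zero, so we may define
$$u_n=\frac{\psi_n+i\psi_{n+1}}{\sqrt2},\qquad v_n=\frac{\bar u_n}{u_n}.$$
Then
$$|v_n|=1,\qquad(H+v_n)u_n=(2n+2)u_n,\qquad[u_n,u_n]=0.$$
We place approximations to infinitely many of the $v_n$ in disjoint regions.

**Construction.** Let $\tilde v_n$ be the convolution of $v_n$ with a nonnegative mollifier of radius $h=(\sqrt n\log n)^{-1}$. Since $v_nu_n=\bar u_n$,
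$$|v_n(x)-v_n(x')|\,|u_n(x)|\le2|u_n(x)-u_n(x')|.$$
Hence $\|(\tilde v_n-v_n)u_n\|\le2h\|u_n'\|\to0$.

For large $n$, choose smooth cutoffs $0\le\chi_n\le1$ with $|\chi_n'|\le1$ such that

* $\chi_n=1$ for $2\sqrt n/\log n\le|x|\le\sqrt n\log n$;
* $\chi_n$ is supported in $\sqrt n/\log n\le|x|\le2\sqrt n\log n$.

The $L^2$ norm of $u_n$ on $\{\chi_n\neq1\}$ tends to zero. This follows from $\|x\psi_n\|^2=n+\frac12$ and the standard bound $|\psi_n|\lesssim n^{-1/4}$ for $|x|\le\sqrt n$.

Choose $n_k\to\infty$ so that the cutoffs $\chi_{n_k}$ have disjoint supports, and put
$$V=\sum_k(1-1/n_k)\,\chi_{n_k}\tilde v_{n_k}.$$
Then $V$ is smooth, satisfies the two stated bounds, and
$$\|Vu_{n_k}-\bar u_{n_k}\|\to0.\tag{27}$$

**Simplicity.** If $(H+sV)y=\lambda y$ with $y\ne0$ and $0\le s\le1$, then
$$\operatorname{dist}(\lambda,\sigma(H))\|y\|\le\|Vy\|<\|y\|.$$
So the spectrum stays in the disjoint open discs $|\lambda-(2n+1)|<1$. By continuity of the Riesz projections in $s$, each disc contains exactly one eigenvalue of $H+V$, and it is simple.

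**A limit operator.** Identify $\psi_{n_k+j}$ with the unit vector $e_j\in\ell^2(\mathbb Z)$ for $j\ge-n_k$. Then $H-(2n_k+2)$ becomes a restriction of the operator $H_\infty e_j=(2j-1)e_j$. Let $B_k$ be the matrix of $V$, extended by zero. After passing to a subsequence, $B_k\to B$ weakly, with $\|B\|\le1$.

The resolvent of $H_\infty$ is compact, and $KB_kK\to KBK$ in norm for every compact $K$. Take $K=(H_\infty-2i)^{-1/2}$ in the Neumann series at $2i$. It follows that $H_\infty+B_k\to H_\infty+B$ in the norm resolvent sense.

By (27), $e=(e_0+ie_1)/\sqrt2$ lies in $\ker(H_\infty+B)$. We claim that it spans this kernel. Any $u$ in the kernel satisfies $\|H_\infty u\|\le\|u\|$, so $u\in\operatorname{span}(e_0,e_1)$.

If the kernel were this whole plane, then $Be_0=e_0$ and $Be_1=-e_1$. Since $\|B_k\|\le1$, this would give $\|(V-1)\psi_n\|\to0$ and $\|(V+1)\psi_{n+1}\|\to0$ along $n=n_k$. Consequently $\int|\psi_n\psi_{n+1}|\to0$. But Cauchy–Schwarz gives
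$$\frac{n+1}2=\Big(\int x\psi_n\psi_{n+1}\Big)^2\le\|x\psi_n\|\,\|x\psi_{n+1}\|\int|\psi_n\psi_{n+1}|\le(n+1)\int|\psi_n\psi_{n+1}|.$$
This contradiction proves the claim.

**Conclusion.** By norm resolvent convergence, $H+V$ has eigenvalues $2n_k+2+o(1)$. Their normalized eigenvectors $y_k$, viewed in $\ell^2(\mathbb Z)$, satisfy $\|H_\infty y_k\|=O(1)$ and so form a precompact set. Every limit point lies in $\ker(H_\infty+B)=\mathbb Ce$. Therefore
$$[y_k,y_k]=\sum_j(y_k)_j^2\longrightarrow0.$$
By (2), the corresponding spectral projections are unbounded. The coordinate projections of a Schauder basis are uniformly bounded, so the eigenfunctions do not form one. ∎

## References

* **[AM]** J. Adduci, B. Mityagin, *Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis*, Cent. Eur. J. Math. 10 (2012).
* **[DS]** N. Dunford, J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.
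* **[KS]** D. Krejčiřík, P. Siegl, *Pseudomodes for Schrödinger operators with complex potentials*, J. Funct. Anal. 276 (2019).
* **[MS1]** B. Mityagin, P. Siegl, *Local form-subordination condition and Riesz basisness of root systems*, arXiv 2016; J. Anal. Math. 139 (2019).
* **[MS2]** B. Mityagin, P. Siegl, *Local form subordination without a power decay and a criterion of Riesz basesness*, arXiv preprint.
* **[MS3]** B. Mityagin, P. Siegl, *Spectral projections of an anharmonic oscillator with complex polynomial potential*, arXiv preprint.
* **[MSV]** B. Mityagin, P. Siegl, J. Viola, *Differential operators admitting various rates of spectral projection growth*, J. Funct. Anal. 272 (2017).
* **[MV]** H. L. Montgomery, R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974).
* **[Sh]** A. A. Shkalikov, *Perturbations of self-adjoint and normal operators with discrete spectrum*, Russian Math. Surveys 71 (2016).
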